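\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,url}
\usepackage[top=30mm,right=25mm,bottom=30mm,left=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theor}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\AAA}{\mathsf{A}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\cn}{\mathsf{cn}}
\renewcommand{\setminus}{\smallsetminus}
\numberwithin{equation}{section}

\begin{document}

\title{Products of conjugacy classes in Neretin groups and other full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the analogues of the conjectures of Ore and Thompson for Neretin's groups and, more generally, for the derived group of every extremely proximal full group of homeomorphisms of the Cantor set. Both follow from a criterion for a product of three conjugacy classes to contain the identity.
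\end{abstract}

\maketitle

\section{Introduction}

Ore conjectured that every element of a non-abelian finite simple group is a commutator, and Thompson made the stronger conjecture that such a group is the square of a conjugacy class. See \cite{LOST} for the first conjecture and the introduction of \cite{KLMS} for the history of the second. In alternating groups, the square of every large class contains all non-trivial elements \cite{LS,LT,KLMS}. In infinite symmetric groups, Moran \cite{Moran} determined the classes whose square is the whole group.

This paper treats the same questions for a large family of infinite simple groups. Let $X$ be the Cantor set. A group $G$ of homeomorphisms of $X$ is \emph{full} if it contains every homeomorphism which agrees locally with elements of $G$. It is \emph{extremely proximal} if every proper clopen set can be mapped into every non-empty clopen set by an element of $G$. \emph{Throughout the paper, $G$ is full and extremely proximal.} Its derived group $G'$ is then simple \cite{Matui,GG}. Examples include Neretin's groups of almost automorphisms of regular trees, the Higman--Thompson, Brin--Thompson and R\"over--Nekrashevych groups, and the topological full groups of purely infinite minimal groupoids \cite{Matui}. Neretin's groups are themselves simple \cite{Kap}, so for them $G=G'$.

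Bounds on products of classes in such groups go back to Anderson \cite{Anderson}. Gal and Gismatullin \cite{GG} proved that every element of $G'$ is a product of three commutators, and of nine conjugates of $a^{\pm1}$ for any given $1\ne a\in G'$. To our knowledge, it has remained open whether a single commutator suffices, and whether some class has square $G'$, already for Neretin's groups.

For $a\in G$, let $\ell(a)\in\{1,2,\ldots,\infty\}$ be the supremum of the sizes of the orbits of $a$ on $X$. Thus $\ell(a)=\infty$ exactly when $a$ has infinite order. Our principal result is the following.

\begin{theor}
\label{Triples}
Let $a_1,a_2,a_3\in G$ satisfy
$$\frac1{\ell(a_1)}+\frac1{\ell(a_2)}+\frac1{\ell(a_3)}<1.$$
Then $1\in a_1^Ga_2^Ga_3^G$ if and only if $a_1a_2a_3\in G'$.
\end{theor}

Apart from the numbers $\ell(a_i)$, the dynamics of the three elements play no role. In particular, we have

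\begin{theor}
\label{Pairs}
If $a,b\in G'$ and $\ell(a),\ell(b)\ge5$, then $a^Gb^G\supseteq G'\setminus\{1\}$.
\end{theor}

This answers both of the questions above.

\begin{theor}
\label{Thompson}
There is a conjugacy class $C$ of $G'$, consisting of elements of order $5$, such that $C^2=G'$. Every element of $G'$ is a commutator of two elements of $G'$.
\end{theor}

It also gives an analogue of the Waring type theorem of \cite{LST} for finite simple groups.

\begin{theor}
\label{Waring}
If $w_1$ and $w_2$ are non-trivial group words, then $w_1(G')\,w_2(G')=G'$.
\end{theor}

Finally, write $\cn(C)$ for the least $k$ such that $C^k$ is the whole group.

\begin{theor}
\label{Covering}
Suppose $G=G'$, and let $C=a^G$ with $\ell(a)\ge5$. Then $\cn(C)=2$ if $a$ is conjugate to $a^{-1}$, and $\cn(C)=3$ otherwise.
\end{theor}

Theorems \ref{Triples} and \ref{Pairs} concern conjugacy in $G$. We do not treat the possible splitting of a $G$-class into several $G'$-classes, since the classes needed for Theorems \ref{Thompson} and \ref{Waring} do not split. Some lower bound on $\ell$ is necessary in Theorem \ref{Pairs}; see the end of \S5.

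\section{Clopen sets and commutators}

By a \emph{space} we mean a non-empty finite disjoint union of copies of clopen subsets of $X$. An \emph{equivalence} between spaces is a homeomorphism which is given locally by elements of $G$. We write $[W]$ for the equivalence class of a space $W$ and $G(W)$ for its group of self-equivalences, so $G(X)=G$. If $U\subseteq W$ is non-empty and clopen, we regard $G(U)$ as a subgroup of $G(W)$. An \emph{embedding} is an equivalence onto a clopen subset, and it is \emph{proper} if it is not onto. Products of maps are composed from right to left.

The results of this section are standard, and we include proofs for completeness. The argument for the first one goes back to Cuntz \cite{Cuntz}.

\begin{lem}
\label{Classes}
Every space embeds properly in every space. The classes $[W]$ form an abelian group under disjoint union. If $[W]=\beta_1+\cdots+\beta_s$, then $W$ has a partition into non-empty clopen sets of classes $\beta_1,\ldots,\beta_s$.
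\end{lem}

\begin{proof}
A space is a disjoint union of copies of proper clopen subsets of $X$, say $k$ of them. Any other space contains $k+1$ disjoint non-empty clopen sets, so the first assertion follows from extreme proximality. It implies that the equation $\alpha+\xi=\beta$ is always solvable in the commutative semigroup of classes, which is therefore a group. The last assertion holds by the definition of addition.
\end{proof}

In particular, every space has a proper clopen subset of any given class. Note that $0$ is the class of certain non-empty sets.

Given an equivalence $\varphi\colon U\to U'$ between disjoint clopen subsets of $W$, the element of $G(W)$ which equals $\varphi$ on $U$, $\varphi^{-1}$ on $U'$, and the identity elsewhere is called a \emph{swap} of $U$ with $U'$. It is \emph{null} if $[U]=0$.

Two proper embeddings $W\to X$ differ by an element of $G$, because the complements of their images have the same class. They therefore induce the same homomorphism
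$$\nu\colon G(W)\to G/G'.$$
This homomorphism is compatible with equivalences and with the inclusions $G(U)\le G(W)$.

\begin{lem}
\label{Commutators}
Let $W$ be a space.
\begin{enumerate}[\rm(i)]
\item Every null swap is a commutator in $G(W)$.
\item On $G$, the map $\nu$ is the quotient map, and $G=G'\,G(U)$ for every non-empty clopen $U\subseteq X$.
\item If $h\in G(W)$ and $\nu(h)=1$, then $h$ is a product of three commutators in $G(W)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), divide $U$ into two sets of class $0$. This writes the swap as a product of two conjugate involutions.

If $1\ne h\in G(W)$, choose a clopen set $Z$ of class $0$ such that $Z\cap hZ=\varnothing$ and $Z\cup hZ\ne W$. Let $\tau$ be the swap defined by $h|_Z$. Then
\begin{equation}
\label{split}
h=\tau h_1,
\end{equation}
where $h_1$ fixes $Z$ pointwise. In particular, $G$ is generated by elements supported in proper clopen sets. If $g$ is such an element, some proper embedding $X\to X$ is the identity on its support, so $\nu(g)=gG'$. Moreover, $g$ is conjugate to an element of $G(U)$. This proves (ii).

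For (iii), by (i) and \eqref{split} it suffices to show that $h_1$ is a product of two commutators. We use a device of Dennis and Vaserstein \cite{DV}. Let $U=W\setminus Z$, choose a clopen set $U'$ with $U\subsetneq U'\subsetneq W$, and let $\iota\colon U\to X$ be a proper embedding. As $\nu(h_1)=1$, we have $\iota h_1\iota^{-1}\in G'$. Extending $\iota^{-1}$ to an embedding $X\to U'$, we obtain $h_1=c_1\cdots c_s$, where the $c_i$ are commutators in $G(U')$.

Now $W\setminus U'$ contains $s-1$ disjoint copies of $U'$, so $G(W)$ contains $G(U')\wr\SSS_s$. In this subgroup,
$$h_1=(h_1,1,\ldots,1)=(c_1,c_2,\ldots,c_s)\,(c_2\cdots c_s,\,c_2^{-1},\ldots,c_s^{-1}).$$
The first factor is a commutator. The second factor $(f_1,\ldots,f_s)$ satisfies $f_s\cdots f_1=1$. Setting $u_i=f_i\cdots f_1$, we have $f_i=u_iu_{i-1}^{-1}$ for all $i$ modulo $s$, so this factor is the commutator of $(u_1,\ldots,u_s)$ with a cyclic shift.
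\end{proof}

\section{Finite triples}

Fix $\ell_1,\ell_2,\ell_3\in\{2,3,\ldots,\infty\}$ with $\sum 1/\ell_i<1$. Let $n$ be an even integer divisible by $2\ell_i$ for each finite $\ell_i$. Define partitions of $n$ by
$$\lambda_i=\begin{cases}(\ell_i,\ldots,\ell_i)&\text{if }\ell_i<\infty,\\ (n-1,1)&\text{if }\ell_i=\infty,\end{cases}$$
and let $\lambda_i^+\vdash n+1$ be obtained from $\lambda_i$ by adding a part equal to $1$. All of these are cycle types of even permutations.

A \emph{transitive triple} is a triple of permutations of a finite set which have product $1$ and generate a transitive group. In degree greater than $1$, no point is fixed by two members of a transitive triple. The \emph{genus} $\gamma$ of a transitive triple of degree $N$ is defined by $2\gamma-2=N-c$, where $c$ is the total number of cycles of the three permutations.

We use the following results on $\SSS_N$ as $N\to\infty$.
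\begin{enumerate}[\rm(A)]
\item For fixed $m$, if $\sigma$ has boundedly many cycles of length less than $m$, then $|\chi(\sigma)|\le\chi(1)^{1/m+o(1)}$ uniformly over the irreducible characters $\chi$ \cite[Theorems 1.1 and 1.2]{LS}.
\item For fixed $s>0$, we have $\sum_\chi\chi(1)^{-s}=2+o(1)$ \cite[Theorem 1.1]{LiS}.
\item Fix integers $m_1,m_2,m_3$ with $\sum1/m_i<1$. Let $C_i$ be a class with boundedly many fixed points and all other cycles of length $m_i$, and suppose the product of the three signs is $1$. Then a random triple in $C_1\times C_2\times C_3$ with product $1$ generates a group containing $\AAA_N$ with probability tending to $1$ \cite[Theorem 1.9]{LiS}.
\end{enumerate}

\begin{prop}
\label{Existence}
If $n$ is large enough, there are transitive triples of types $(\lambda_1,\lambda_2,\lambda_3)$ and $(\lambda_1^+,\lambda_2^+,\lambda_3^+)$, and their genera are at least $3$.
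\end{prop}

\begin{proof}
Let $N\in\{n,n+1\}$ be the degree, let $\sigma_i$ have the $i^{\mathrm{th}}$ prescribed type, and let $z_i$ be the order of its centralizer. By Frobenius' formula, the number of triples of the prescribed types with product $1$ is
\begin{equation}
\label{count}
\frac{N!^2}{z_1z_2z_3}\sum_\chi\frac{\chi(\sigma_1)\chi(\sigma_2)\chi(\sigma_3)}{\chi(1)}=(2+o(1))\frac{N!^2}{z_1z_2z_3}.
\end{equation}
Here we have applied (B), and (A) with $m=\ell_i$ if $\ell_i$ is finite and with $m$ a large constant otherwise. If all $\ell_i$ are finite, (C) now provides a transitive triple.

Suppose some $\ell_j$ is infinite. In an intransitive triple, the complement of the orbit containing the $(n-1)$-cycle of the $j^{\mathrm{th}}$ member has size $k\in\{1,2\}$. There are $O(N^k)$ choices for this complement and the triple on it. The remaining types have degree $N-k$, and their centralizer orders $z_i'$ satisfy $z_i/z_i'=O(N^{k/\ell_i})$, since at most $k/\ell_i$ non-trivial cycles have been removed. By (A) and (B), there are $O\bigl((N-k)!^2/z_1'z_2'z_3'\bigr)$ triples of these types with product $1$. Comparing with \eqref{count}, the proportion of intransitive triples is
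$$O\Bigl(\sum_{k=1}^2N^{-k(1-\sum_i1/\ell_i)}\Bigr)=o(1).$$

In all cases $2\gamma-2=n(1-\sum1/\ell_i)+O(1)$, which tends to infinity.
\end{proof}

The handles of the surface associated to a transitive triple allow us to prescribe the return maps of a lift.

\begin{prop}
\label{Lift}
Let $(\bar x_1,\bar x_2,\bar x_3)$ be a transitive triple on $\Omega$ of genus $\gamma\ge3$, and let $\omega_i$ be a fixed point of $\bar x_i$. Let $Y$ be a space, and let $h_1,h_2,h_3\in G(Y)$ satisfy $\nu(h_1h_2h_3)=1$. Then there exist $x_1,x_2,x_3\in G(Y\times\Omega)$ with product $1$ such that
\begin{enumerate}[\rm(a)]
\item $x_i$ maps $Y\times\{\omega\}$ onto $Y\times\{\bar x_i\omega\}$ for every $\omega$;
\item the restriction of $x_i$ to $Y\times\{\omega_i\}$ is conjugate to $h_i$ in $G(Y)$;
\item if $\omega\ne\omega_i$ lies in a cycle of $\bar x_i$ of length $e$, then $x_i^e$ is the identity on $Y\times\{\omega\}$.
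\end{enumerate}
\end{prop}

\begin{proof}
The group $F=\langle t_1,t_2,t_3\mid t_1t_2t_3=1\rangle$ is the fundamental group of a sphere with three holes. Let $t_i$ act on $\Omega$ as $\bar x_i$, and identify $\Omega$ with $F/\Gamma$. Then $\Gamma$ is the fundamental group of a covering surface of genus $\gamma$, whose boundary components correspond to the cycles of the $\bar x_i$. Thus
$$\Gamma=\Bigl\langle\alpha_1,\beta_1,\ldots,\alpha_\gamma,\beta_\gamma,\delta_1,\ldots,\delta_c\Bigm|\prod_k[\alpha_k,\beta_k]\cdot\delta_1\cdots\delta_c=1\Bigr\rangle,$$
where the generator $\delta_j$ corresponding to a cycle of $\bar x_i$ of length $e$ through $f\Gamma$ is conjugate in $\Gamma$ to $f^{-1}t_i^ef$. The boundary components may be listed in any order, so we may assume that $\delta_i$ corresponds to the cycle $(\omega_i)$ of $\bar x_i$ for $i=1,2,3$.

By Lemma \ref{Commutators}(iii), there is a homomorphism $\phi\colon\Gamma\to G(Y)$ with $\phi(\delta_i)=h_i$ for $i\le3$ and $\phi(\delta_j)=1$ for $j>3$. Let $x_i$ be the action of $t_i$ on the induced space $F\times_\Gamma Y$, which we identify with $Y\times\Omega$ by choosing coset representatives. Then (a) holds. The first return map of $x_i$ to the fiber over $f\Gamma$ is conjugate to $\phi(f^{-1}t_i^ef)$, which gives (b) and (c).
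\end{proof}

\section{Towers}

The elements supplied by Proposition \ref{Lift} are periodic outside a proper invariant clopen set. This is enough to match any element of finite order. An element of infinite order, however, need not have a proper non-empty invariant clopen set. To match it, we splice the periodic orbits into the other orbits, using the fact that a small clopen set can be equivalent to a cross-section of all of them.

Fix $n\ge3$. Let $Y\subset W$ be clopen, let $h\in G(Y)$, and let $Z',Z''$ be disjoint clopen subsets of $Y$. We say that $z\in G(W)$ is a \emph{tower over $(h,Z',Z'')$} if $W$ is the disjoint union of the sets
$$Y,\qquad z^iZ'\ \ (1\le i\le n-1),\qquad z^iZ''\ \ (1\le i\le n),$$
and if $h$ agrees with $z^n$ on $Z'$, with $z^{n+1}$ on $Z''$, and with $z$ on the rest of $Y$. Two towers $z,\tilde z$ over the same data are conjugate by an equivalence, namely the one which is the identity on $Y$ and sends $z^iy$ to $\tilde z^iy$ on the other sets.

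A \emph{cross-section} of an invariant set is a clopen subset meeting each of its orbits exactly once.

\begin{lem}
\label{Model}
For every $a\in G$, there exist a clopen set $Y\subset X$ with $[Y]=[X]$ and an element $h\in G(Y)$ with $\nu(h)=\nu(a)$, such that the following statements hold.
\begin{enumerate}[\rm(i)]
\item If $\ell(a)<\infty$, then $Y$ is invariant, $h=a|_Y$, all orbits in $X\setminus Y$ have size $\ell(a)$, and $X\setminus Y$ has a cross-section of class $0$.
\item If $\ell(a)=\infty$, then $a$ is a tower over $(h,Z',Z'')$, where $[Z']=[Z'']=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $\ell=\ell(a)$ is finite. A point whose orbit has size $\ell$ has a clopen neighborhood $U$ such that $U,aU,\ldots,a^{\ell-1}U$ are disjoint. By the maximality of $\ell$, the map $a^\ell$ is the identity on $U$. Choose $Z\subsetneq U$ of class $0$, and let $Y$ be the complement of $\bigcup_ia^iZ$. The restriction of $a$ to $X\setminus Y$ is a product of null swaps, so $\nu(a|_Y)=\nu(a)$.

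If $\ell(a)=\infty$, choose a non-empty clopen set $U$ such that $U,aU,\ldots,a^{n+1}U$ are disjoint, and choose disjoint sets $Z',Z''\subset U$ of class $0$. Let $Y$ be the complement of the sets $a^iZ'$ for $1\le i\le n-1$ and $a^iZ''$ for $1\le i\le n$. Let $\kappa$ be the element which permutes $Z',aZ',\ldots,a^{n-1}Z'$ cyclically, acting as $a$ on all but the last set and as $a^{1-n}$ on the last, which acts similarly on $Z'',aZ'',\ldots,a^nZ''$, and which fixes all other points. Then $h=a\kappa^{-1}$ is supported in $Y$, and $a$ is a tower over $(h,Z',Z'')$. Since $\kappa$ is a product of null swaps, $\nu(h)=\nu(a)$.

In both cases $X\setminus Y$ has class $0$, so $[Y]=[X]$.
\end{proof}

\begin{lem}
\label{Splice}
Let $z\in G(W)$, and let $W=Y\sqcup K\sqcup Q$ be a partition into invariant clopen sets. Suppose that $z|_Y=h$, that $z$ is the identity on $Q$, and that all orbits in $K$ have size $n-1$. Suppose we are given
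\begin{enumerate}[\rm(a)]
\item a cross-section $B$ of $K$ of class $0$;
\item a clopen set $D\subset K$ of class $0$ which meets each orbit at most once and misses some orbit in $K$;
\item a clopen set $Z=Z'\sqcup Z''\subset Y$ with $[Z']=[Z'']=0$.
\end{enumerate}
Then the following statements hold.
\begin{enumerate}[\rm(i)]
\item There is a swap $\tau$ of $Z$ with $B$ such that, for every swap $\rho$ of $D$ with $Q$, both $z\rho\tau$ and $\rho z\tau$ are towers over $(h,Z',Z'')$.
\item There is a swap $\tau$ of $hZ$ with $B$ such that, for every swap $\rho$ of $D$ with $Q$, the element $\tau\rho z$ is a tower over $(h,Z',Z'')$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B''$ be the set of points of $B$ whose orbits meet $D$, and let $B'=B\setminus B''$. The set $B''$ is clopen and equivalent to $D$, and $B'$ is non-empty. Hence $[B']=[B'']=0$.

Let $\hat z$ be $z\rho$ or $\rho z$. Multiplication by $\rho$ inserts one point of $Q$ into each orbit which meets $D$, and every point of $Q$ is used once. Thus $\hat z|_Y=h$, and $B$ is a cross-section of $K\sqcup Q$ for $\hat z$. The orbits through $B'$ have size $n-1$, and those through $B''$ have size $n$.

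For (i), let $\tau$ swap $Z'$ with $B'$ and $Z''$ with $B''$. If $y\in Z$ and $b=\tau y$, then $\hat z\tau$ maps
$$y\mapsto\hat zb\mapsto\hat z^2b\mapsto\cdots\mapsto b\mapsto hy,$$
passing once through the $\hat z$-orbit of $b$. It agrees with $h$ on $Y\setminus Z$, so it is a tower over $(h,Z',Z'')$.

For (ii), let $\tau$ swap $hZ'$ with $B'$ and $hZ''$ with $B''$. If $y\in Z$ and $b=\tau hy$, then $\tau\hat z$ maps
$$y\mapsto b\mapsto\hat zb\mapsto\cdots\mapsto\hat z^{-1}b\mapsto hy,$$
and the conclusion follows in the same way.
\end{proof}

\section{General classes}

We can now prove Theorem \ref{Triples}.

\begin{proof}
The condition $a_1a_2a_3\in G'$ is clearly necessary, so assume that it holds. Both this condition and the conclusion are unaffected by permuting the $a_i$. We may therefore assume that the numbers $\ell_i=\ell(a_i)$ satisfy $\ell_1\ge\ell_2\ge\ell_3$. Choose $n\ge 4$ as in Proposition \ref{Existence}, with transitive triples $(\bar x_i)$ on a set $\Omega$ of size $n+1$ and $(\bar x_i^-)$ on a set $\Omega^-$ of size $n$, of types $(\lambda_i^+)$ and $(\lambda_i)$ respectively.

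If $\ell_i<\infty$, let $\omega_i$ be the fixed point of $\bar x_i$. If $\ell_i=\infty$, call the two fixed points of $\bar x_i$ by the names $\omega_i$ and $q_i$, and let $q_i^-$ be the fixed point of $\bar x_i^-$. When $\ell_1=\infty$, transitivity implies that $\bar x_2$ does not interchange the two fixed points of $\bar x_1$, so we can name them in such a way that
\begin{equation}
\label{naming}
\bar x_2(\omega_1)\ne q_1.
\end{equation}

Apply Lemma \ref{Model} to each $a_i$. The three resulting clopen sets all have class $[X]$, so we can identify them with a single space $Y$. We obtain $h_i\in G(Y)$ with $\nu(h_1h_2h_3)=1$, and sets $Z_i=Z_i'\sqcup Z_i''$ when $\ell_i=\infty$. Let $Y^-$ be a space of class $-[X]$, and set
$$W=(Y\times\Omega)\sqcup(Y^-\times\Omega^-).$$
Then $[W]=(n+1)[X]-n[X]=[X]$. It therefore suffices to find three elements of $G(W)$ with product $1$, the $i^{\mathrm{th}}$ of which is conjugate to $a_i$ by some equivalence $W\to X$.

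Define $x_i\in G(W)$ by Proposition \ref{Lift} on $Y\times\Omega$, and as $\mathrm{id}\times\bar x_i^-$ on $Y^-\times\Omega^-$. Then $x_1x_2x_3=1$. We identify $Y_i:=Y\times\{\omega_i\}$ with $Y$ in such a way that $x_i|_{Y_i}=h_i$, and regard $Z_i$ as a subset of $Y_i$.

\smallskip
If $\ell_i<\infty$, all orbits of $x_i$ outside $Y_i$ have size $\ell_i$. One fiber over each cycle gives a cross-section, whose class is $(n/\ell_i)([Y]+[Y^-])=0$. By Lemma \ref{Model}(i), $x_i$ is conjugate to $a_i$ by an equivalence. This finishes the proof if all $\ell_i$ are finite.

If $\ell_i=\infty$, then $W=Y_i\sqcup K_i\sqcup Q_i$, where
$$Q_i=(Y\times\{q_i\})\sqcup(Y^-\times\{q_i^-\})$$
has class $0$ and is fixed pointwise by $x_i$, and all $x_i$-orbits in $K_i$ have size $n-1$. We call a point of $\Omega$ or $\Omega^-$ \emph{$i$-long} if it lies on the $(n-1)$-cycle of $\bar x_i$ or $\bar x_i^-$. Note the following facts.
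\begin{itemize}
\item The union of the fibers over one $i$-long point of $\Omega$ and one $i$-long point of $\Omega^-$ is a cross-section of $K_i$ of class $0$. It can serve as $B$ in Lemma \ref{Splice}.
\item A subset of class $0$ of the fiber over an $i$-long point of $\Omega$ can serve as $D$ in Lemma \ref{Splice}, since it misses the orbits in $Y^-\times\Omega^-$.
\item If $j\ne i$, every fixed point of $\bar x_j$ or $\bar x_j^-$ is $i$-long, by transitivity.
\end{itemize}
It remains to modify the triple so that $x_i$ becomes a tower over $(h_i,Z_i',Z_i'')$ whenever $\ell_i=\infty$, without changing the product or the conjugacy classes of the other members. Lemma \ref{Model}(ii) will then complete the proof. There are three cases.

\smallskip
Suppose all $\ell_i$ are infinite, and read indices modulo $3$. Apply Lemma \ref{Splice}(i) to $x_i$ with $B=Q_{i+1}$ and $D=Z_{i-1}$, obtaining a swap $\tau_i$ of $Z_i$ with $Q_{i+1}$. Then $\tau_{i-1}$ is a swap of $D$ with $Q_i$, so
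$$x_i':=\tau_{i-1}x_i\tau_i$$
is the required tower. Moreover, $x_1'x_2'x_3'=\tau_3x_1x_2x_3\tau_3=1$.

\smallskip
Suppose $\ell_1=\ell_2=\infty$ and $\ell_3<\infty$. Apply Lemma \ref{Splice}(i) to $x_1$ with $B=Q_2$ and $D=h_2Z_2$, obtaining a swap $\tau_1$ of $Z_1$ with $Q_2$. Apply Lemma \ref{Splice}(ii) to $x_2$ with $B=Q_1$ and $D=Z_1$, obtaining a swap $\tau_2$ of $h_2Z_2$ with $Q_1$. Then
$$x_1':=x_1\tau_2\tau_1,\qquad x_2':=\tau_2\tau_1x_2$$
are the required towers. The points $\omega_1,q_1,\omega_2,q_2$ are distinct, and so are $q_1^-,q_2^-$. Hence $\tau_1$ and $\tau_2$ have disjoint supports, and $x_1'x_2'=x_1x_2$.

\smallskip
Finally, suppose that only $\ell_1$ is infinite. Here the classes of $x_2$ and $x_3$ must both be preserved, and we conjugate $x_2$ by a swap. This is a version of the device of Larsen and Tiep \cite[Lemma 3.3]{LT}, who lengthen a cycle of a product by conjugating one factor by a transposition. By \eqref{naming} and transitivity, the points
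$$\bar x_2(\omega_1),\qquad\bar x_2^{-1}(q_1),\qquad(\bar x_2^-)^{-1}(q_1^-)$$
are $1$-long. So we may apply Lemma \ref{Splice}(i) to $x_1$ with $B=x_2^{-1}Q_1$ and $D=x_2Z_1$, obtaining a swap $\tau$ of $Z_1$ with $B$. Now $\rho:=x_2\tau x_2^{-1}$ is a swap of $D$ with $Q_1$. Therefore $x_1':=x_1\rho\tau$ is the required tower, $x_2':=\tau x_2\tau$ is conjugate to $x_2$, and
$$x_1'x_2'=x_1\,x_2\tau x_2^{-1}\,\tau\cdot\tau x_2\tau=x_1x_2.\qedhere$$
\end{proof}

Theorem \ref{Pairs} follows at once.

\begin{proof}
If $1\ne g\in G'$, then $\ell(g^{-1})\ge2$. As $\frac15+\frac15+\frac12<1$, Theorem \ref{Triples} applies to $a$, $b$ and $g^{-1}$.
\end{proof}

Next we prove Theorems \ref{Thompson} and \ref{Waring}.

\begin{proof}
If $a\in G$ fixes a non-empty clopen set $U$ pointwise, then $G(U)$ centralizes $a$, so Lemma \ref{Commutators}(ii) gives
\begin{equation}
\label{nosplit}
a^G=a^{G'}.
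\end{equation}
For every $m\ge5$, the space $X$ contains $m$ disjoint equivalent clopen sets whose union is a proper subset. Permuting these sets gives an embedding of the perfect group $\AAA_m$ in $G'$, and every element of its image satisfies \eqref{nosplit}.

Let $a$ be a $5$-cycle in $\AAA_5$, and let $C=a^{G'}$. Then $C=C^{-1}$, so $1\in C^2$, and Theorem \ref{Pairs} gives $C^2=G'$. Thus every element of $G'$ has the form $x^{-1}\cdot u^{-1}xu$ with $x\in C$ and $u\in G'$. This proves Theorem \ref{Thompson}.

Free groups are residually finite $5$-groups, so $w_i$ takes a non-trivial value in some finite $5$-group $P$. The regular representation embeds $P$ in $\AAA_{|P|}$, and hence in $G'$. We obtain $b_i\in w_i(G')$ satisfying \eqref{nosplit} and $\ell(b_i)\ge5$. Then $b_i^G\subseteq w_i(G')$, and Theorem \ref{Waring} follows from Theorem \ref{Pairs}, since $1$ is a value of every word.
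\end{proof}

We turn to Theorem \ref{Covering}.

\begin{proof}
By Theorem \ref{Pairs}, $C^2\supseteq G\setminus\{1\}$, and $1\in C^2$ exactly when $a$ is conjugate to $a^{-1}$. Since $C$ is infinite, for each $g\in G$ there is $c\in C$ with $gc^{-1}\ne1$, whence $g\in C^3$. Finally, $C\ne G$.
\end{proof}

We end with an example showing that $5$ cannot be replaced by $3$ in Theorem \ref{Pairs}. Let $G$ be Neretin's group of the trivalent tree, and let $a\in G$ be an element of order $3$ whose fixed set is clopen. Let $g$ be an involution with exactly one fixed point $p\in X$. Such an involution is obtained by fixing a ray converging to $p$ and interchanging the two halves of each subtree branching off it.

Suppose $g=xy$ with $x,y\in a^G$. Then $x^3=y^3=(xy)^2=1$, so $\langle x,y\rangle\cong\AAA_4$. Its normal four-group centralizes $g$ and so has $p$ as its unique fixed point. Hence $x$ and $y$ fix $p$. They therefore fix a neighborhood of $p$ pointwise, and so does $g$, a contradiction. We do not know whether $5$ can be replaced by $4$.

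\begin{thebibliography}{99}

\bibitem{Anderson}
R.~D.~Anderson,
The algebraic simplicity of certain groups of homeomorphisms.
\textit{Amer.\ J.\ Math.} \textbf{80} (1958), 955--963.

\bibitem{Cuntz}
J.~Cuntz,
$K$-theory for certain $C^*$-algebras.
\textit{Ann.\ of Math.} \textbf{113} (1981), 181--197.

\bibitem{DV}
R.~K.~Dennis and L.~N.~Vaserstein,
Commutators in linear groups.
\textit{$K$-Theory} \textbf{2} (1989), 761--767.

\bibitem{GG}
\'S.~R.~Gal and J.~Gismatullin,
Uniform simplicity of groups with proximal action (with an appendix by N.~Lazarovich).
\textit{Trans.\ Amer.\ Math.\ Soc.\ Ser.\ B} \textbf{4} (2017), 110--130.

\bibitem{Kap}
C.~Kapoudjian,
Simplicity of Neretin's group of spheromorphisms.
\textit{Ann.\ Inst.\ Fourier} \textbf{49} (1999), 1225--1240.

\bibitem{KLMS}
N.~Keller, N.~Lifshitz, A.~Marmor, and O.~Sheinfeld,
The robust Thompson's conjecture for alternating groups,
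arXiv:2609.31453.

\bibitem{LS}
M.~Larsen and A.~Shalev,
Characters of symmetric groups: sharp bounds and applications.
\textit{Invent.\ Math.} \textbf{174} (2008), 645--687.

\bibitem{LST}
M.~Larsen, A.~Shalev, and P.~H.~Tiep,
The Waring problem for finite simple groups.
\textit{Ann.\ of Math.} \textbf{174} (2011), 1885--1950.

\bibitem{LT}
M.~Larsen and P.~H.~Tiep,
Squares of conjugacy classes in alternating groups,
arXiv preprint, 2023.

\bibitem{LOST}
M.~W.~Liebeck, E.~A.~O'Brien, A.~Shalev, and P.~H.~Tiep,
The Ore conjecture.
\textit{J.\ Eur.\ Math.\ Soc.} \textbf{12} (2010), 939--1008.

\bibitem{LiS}
M.~W.~Liebeck and A.~Shalev,
Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks.
\textit{J.\ Algebra} \textbf{276} (2004), 552--601.

\bibitem{Matui}
H.~Matui,
Topological full groups of one-sided shifts of finite type.
\textit{J.\ Reine Angew.\ Math.} \textbf{705} (2015), 35--84.

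\bibitem{Moran}
G.~Moran,
Conjugacy classes whose square is an infinite symmetric group.
\textit{Trans.\ Amer.\ Math.\ Soc.} \textbf{316} (1989), 493--522.

\end{thebibliography}
\end{document}
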